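\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CA}{\mathbf{C}(A,\alpha)}

\begin{document}

\title{\sl One-Step Coupling for Granular Media Equations\\
in the Non Uniformly Convex Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cattiaux, Guillin and Malrieu on the
decay of the Wasserstein distance between two solutions of the granular media
equation with degenerately convex potentials. The proof starts from the weak
formulation and uses no particle system, stochastic differential equation,
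superposition principle or gradient flow. It rests on one observation: a
mollified solution follows a single Euler step up to an error $o(h)$ in total
variation, and such an error changes a bounded transport cost by $o(h)$ only.
The hypotheses are weaker than the original ones and the rate constants are
doubled. One bound of the original statement, which fails for distant initial
data, is corrected.
\end{abstract}

\noindent{\it Mathematics Subject Classification 2020:} 35Q84, 35B40, 49Q22, 35K55.\\
{\it Keywords:} Granular media equation, Wasserstein distance, coupling, weak solutions.

\section{Introduction}

This note is about the large time behavior of the equation
\begin{equation}\label{eq:pde}
\partial_t u=\Delta u+\nabla\cdot\big[u\,(\nabla V+\nabla W*u)\big],
\end{equation}
whose unknown $u_t$ is a probability measure on $\R^d$. In the kinetic model of
\cite{BCP,BCCP}, $u_t$ is the distribution of the velocities of grains which
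are heated, slowed down by the potential $V$, and subject to inelastic
collisions described by $W$. The model case is $V=0$, $W(x)=|x|^3$, where
convexity degenerates at the origin.

Malrieu \cite{Mal} treated uniformly convex potentials by means of particle
systems. Carrillo, McCann and Villani \cite{CMV,CMV2} reached the degenerate
case by entropy dissipation and by the geometry of optimal transport.
Cattiaux, Guillin and Malrieu then gave a probabilistic proof, with explicit
constants, of the decay of
\[
W_2^2(u_t,v_t)=\inf\big\{\E|X-Y|^2:\ X\sim u_t,\ Y\sim v_t\big\}
\]
for two solutions $u$ and $v$. This is their main result
\cite[Theorem 4.1]{CGM}, and the one proved here. We keep only the following
part of their assumptions.

\begin{defi}\label{def:hyp}
Let $A>0$ and $\alpha\ge0$. A function $\Phi$ satisfies $\CA$ if, for all
$0<\eps\le1$,
\begin{equation}\label{eq:C}
(x-y)\cdot(\nabla\Phi(x)-\nabla\Phi(y))\ge A\eps^\alpha\big(|x-y|^2-\eps^2\big),
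\qquad x,y\in\R^d.
\end{equation}
Throughout, $V$ and $W$ are $\mathcal C^1$ and $W$ is even. We consider two
situations.
\begin{itemize}
\item[(H)] $V=0$, $W$ satisfies $\CA$, and $u_0$, $v_0$ have the same mean.
\item[(H')] $V$ satisfies $\CA$ and $W$ is convex.
\end{itemize}
\end{defi}

The proof in \cite{CGM} couples two particle systems and passes to the limit by
uniform propagation of chaos. The shortest route known to us is pointed out in
a remark of that paper: drive two nonlinear diffusions by the same Brownian
motion. The computation then takes a few lines, but it applies only once the
solutions of \eqref{eq:pde} have been represented by such diffusions. In
\cite{CGM} this representation occupies Section 2, and involves moment bounds
for the particles, tightness, a nonlinear martingale problem and an existence
theorem for singular diffusions. It can also be deduced from the superposition
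principle \cite{Fig,Tre} together with pathwise uniqueness.

The analytic proofs have prerequisites of the same size. Fournier and Perthame
\cite{FP} present the coupling, informally, as a degenerate equation in doubled
variables, which has to be solved and whose marginals have to be identified.
Bolley, Gentil and Guillin \cite{BGG} recover the polynomial decay, and also
obtain an exponential rate towards equilibrium, from the gradient flow theory
of \cite{AGS}, Brenier maps and their Alexandrov derivatives.

We show that no representation is needed. To bound the derivative of a
transport cost at time $t$, it is enough to couple the single step
\[
x\longmapsto x-h\,(\nabla V+\nabla W*u_t)(x)+\sqrt{2h}\,G,
\qquad G\sim\mathcal N(0,I_d).
\]
After a convolution, Taylor's formula shows that this step reproduces the
solution to first order in $L^1$. This suffices if the cost is bounded, so we
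truncate it. Convolution and truncation are then removed in the same limit.
Beyond basic integration theory, two textbook facts are used:
\begin{itemize}
\item a continuous nonnegative cost on $\R^d\times\R^d$ admits an optimal
coupling \cite[Theorem 4.1]{Vil};
\item the primitive of a Bochner integrable function $F$ is differentiable in
norm, with derivative $F(t)$, at almost every $t$ (Lebesgue's theorem,
\cite[Chapter II, Theorem 2.9]{DU}).
\end{itemize}

Section \ref{sec:euler} compares weak solutions with the Euler step. Section
\ref{sec:w2} proves the theorem and relates it to the statement in \cite{CGM}.

\section{Weak solutions and the Euler step}\label{sec:euler}

\subsection{Solutions and their moments}

\begin{defi}\label{def:sol}
A \emph{solution} of \eqref{eq:pde} is a weakly continuous family
$(u_t)_{t\ge0}$ of probability measures such that $\int|x|^2du_0<\infty$,
\begin{equation}\label{eq:energy}
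\int_0^T\!\!\iint\big(|x|^2+|\nabla V(x)|^2+|\nabla W(x-y)|^2\big)\,
u_t(dx)\,u_t(dy)\,dt<\infty\qquad\text{for all }T,
\end{equation}
and, with the \emph{drift} $b_t=\nabla V+\nabla W*u_t$,
\begin{equation}\label{eq:weak}
\int f\,du_t=\int f\,du_0+\int_0^t\!\!\int(\Delta f-b_s\cdot\nabla f)\,du_s\,ds,
\qquad f\in\mathcal C_c^\infty(\R^d),\ t\ge0.
\end{equation}
\end{defi}

The solutions considered in \cite{CGM} are of this kind. There the gradients
are $O(1+|x|^m)$ for some $m\ge1$, and solutions are taken in the class
$\int_0^T\!\int|x|^{2m^2}du_t\,dt<\infty$, which gives \eqref{eq:energy}.
By Jensen's inequality, \eqref{eq:energy} implies that $\int|b_t|^2du_t$ is
locally integrable in $t$.

\begin{lem}\label{lem:mom}
Every $u_t$ has a finite second moment. If $V=0$, its mean does not depend on $t$.
\end{lem}

\begin{proof}
Let $\chi\in\mathcal C_c^\infty$ be nonnegative and equal to $1$ near $0$. For
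$f=|x|^2\chi(x/n)$ we have $|\Delta f|\le C$ and $|\nabla f|\le C|x|$ uniformly
in $n$, so \eqref{eq:weak} and Fatou's lemma give the first claim. For
$f=x_i\chi(x/n)$, dominated convergence gives
$\int x\,du_t-\int x\,du_0=-\int_0^t\!\int b_s\,du_s\,ds$. This vanishes when
$V=0$, because $\nabla W$ is odd.
\end{proof}

\subsection{The error of one step in total variation}

\begin{lem}\label{lem:euler}
Let $u$ be a solution, let $\rho\in\mathcal C_c^\infty$ be a probability
density, and put $p_t=\rho*u_t$. Let $p_t^h$ be the density of
\[
X+U-h\,b_t(X)+\sqrt{2h}\,G,
\]
where $X\sim u_t$, $U\sim\rho$ and $G\sim\mathcal N(0,I_d)$ are independent.
Then $t\mapsto p_t$ is locally absolutely continuous in $L^1(\R^d)$ and, for
almost every $t$,
\[
\|p_{t+h}-p_t^h\|_1=o(h)\qquad\text{as }h\downarrow0.
\]
\end{lem}

\begin{proof}
For $\beta\in\R^d$ write $L_\beta=\Delta+\beta\cdot\nabla$. Taking
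$f=\rho(z-\cdot)$ in \eqref{eq:weak}, for each $z$, gives
\[
p_t=p_0+\int_0^tF_s\,ds,\qquad F_s=\int(L_{b_s(x)}\rho)(\cdot-x)\,u_s(dx).
\]
The norm $\|F_s\|_1\le C(1+\int|b_s|\,du_s)$ is locally integrable. Hence $p$
is locally absolutely continuous in $L^1$, and by Lebesgue's theorem
$\|p_{t+h}-p_t-hF_t\|_1=o(h)$ for almost every $t$.

The density of $U-h\beta+\sqrt{2h}\,G$ is
$\rho_h=(e^{h\Delta}\rho)(\cdot+h\beta)$. It satisfies
$\partial_h\rho_h=L_\beta\rho_h$ and
$\|\partial_h^2\rho_h\|_1\le\|L_\beta^2\rho\|_1$, so by Taylor's formula
\[
\|\rho_h-\rho-hL_\beta\rho\|_1\le Ch^2(1+|\beta|^2).
\]
Take $\beta=b_t(x)$, translate by $x$ and integrate against $u_t(dx)$. We get
$\|p_t^h-p_t-hF_t\|_1=O(h^2)$ whenever $b_t\in L^2(u_t)$, and the lemma follows.
\end{proof}

\section{Decay of the $\mathbf{L^2}$-Wasserstein distance}\label{sec:w2}

From now on $u$ and $v$ are two solutions, with drifts $b$ and $c$, and
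$D(t)=W_2^2(u_t,v_t)$. We write $\|\cdot\|_2$ for the $L^2$ norm of a random
vector.

\subsection{Coupling one step}

\begin{prop}\label{prop:step}
Let $\lambda,\gamma\ge0$. Suppose that, for almost every $t$ and every coupling
$(X,Y)$ of $u_t$ and $v_t$,
\begin{equation}\label{eq:static}
\E\big[(X-Y)\cdot(b_t(X)-c_t(Y))\big]\ge\lambda D(t)-\gamma.
\end{equation}
Then $D(t)\le D(s)-2\int_s^t(\lambda D(r)-\gamma)\,dr$ for all $0\le s\le t$.
\end{prop}

\begin{proof}
Fix $0<\delta\le1/2$ and a smooth density $\rho$ supported in
$\{|x|\le\delta\}$. Put $p_t=\rho*u_t$, $q_t=\rho*v_t$, and
\[
K(p,q)=\min\big\{\E\big[|P-Q|^2\wedge\delta^{-2}\big]:\ P\sim p,\ Q\sim q\big\},
\qquad k(t)=K(p_t,q_t).
\]
A variable with density $p$ can be turned into one with density $p'$ by
changing it on an event of probability $\frac12\|p-p'\|_1$: keep it with
probability $1\wedge(p'/p)$, and otherwise resample it from $(p'-p)_+$,
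normalized. As the cost is bounded,
\begin{equation}\label{eq:lip}
|K(p,q)-K(p',q')|\le\delta^{-2}\big(\|p-p'\|_1+\|q-q'\|_1\big).
\end{equation}
In particular $k$ is locally absolutely continuous, by Lemma \ref{lem:euler}.

\smallskip
\emph{$k$ is close to $D$.} Fix $t$ and let $(P,Q)$ be optimal for $k(t)$.
Write $P=X+U$ and $Q=Y+U'$, with $(X,U)\sim u_t\otimes\rho$ and
$(Y,U')\sim v_t\otimes\rho$. To do so, given $(P,Q)$, draw $X$ from
$\rho(P-x)u_t(dx)/p_t(P)$, and $Y$ likewise. Set
\[
Z=(P-Q)\,\mathbf 1_{\{|P-Q|<1/\delta\}}.
\]
If $|P-Q|<1/\delta$, then $|Z-(X-Y)|\le2\delta$. Otherwise $Z=0$ and
$2\max(|X|,|Y|)\ge|X-Y|\ge1/\delta-2\delta\ge1/(2\delta)$. Therefore
\begin{equation}\label{eq:err}
\|Z-(X-Y)\|_2\le e_\delta(t):=
2\Big(\delta^2+\int_{|x|\ge1/(4\delta)}|x|^2\,d(u_t+v_t)\Big)^{1/2},
\end{equation}
and $e_\delta(t)\downarrow0$ as $\delta\downarrow0$ by Lemma \ref{lem:mom}.
Since $\E|Z|^2\le k(t)$, we get $\sqrt{D(t)}\le\sqrt{k(t)}+e_\delta(t)$. Adding
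the same independent $U\sim\rho$ to both members of any coupling of $u_t$ and
$v_t$ gives $k(t)\le D(t)$. Thus $k(t)\to D(t)$ for every $t$. In particular
$D$ is measurable, and it is locally integrable by \eqref{eq:energy}.

\smallskip
\emph{The derivative of $k$.} Apply the Euler step to $P$ and to $Q$ with the
same $G$, independent of all the other variables. The resulting pair has
marginal densities $p_t^h$ and $q_t^h$, and its difference is $P-Q-hw$, where
$w=b_t(X)-c_t(Y)$. In each of the two cases above,
\[
|P-Q-hw|^2\wedge\delta^{-2}\le|P-Q|^2\wedge\delta^{-2}-2h\,Z\cdot w+h^2|w|^2.
\]
By \eqref{eq:lip} and Lemma \ref{lem:euler}, for almost every $t$,
\[
k(t+h)\le K(p_t^h,q_t^h)+o(h)\le k(t)-2h\,\E[Z\cdot w]+o(h).
\]
Now $\|w\|_2\le m(t):=\|b_t\|_{L^2(u_t)}+\|c_t\|_{L^2(v_t)}$, so
\eqref{eq:static} and \eqref{eq:err} give
\[
k'(t)\le-2(\lambda D(t)-\gamma)+2\,e_\delta(t)\,m(t)\qquad\text{a.e.}
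\]
Integrate in time and let $\delta\downarrow0$. The last term disappears by
dominated convergence, because $e_{1/2}$ and $m$ are locally square integrable.
\end{proof}

\subsection{The rate of decay}

With $\log_+x=\log\max(1,x)$, set
\[
a=\frac{3A}{2^{2+\alpha}},\qquad \theta=\frac{\alpha}{2+\alpha},\qquad
\kappa=A\,\theta^{1+\alpha/2},\qquad t_1=\frac{\log_+D(0)}{2a}.
\]

\begin{thm}\label{thm:main}
Assume {\rm(H)} or {\rm(H')}. Then $D(t)=W_2^2(u_t,v_t)$ is non-increasing.
If $\alpha>0$, then
\begin{align}
D(t)&\le e^{-2at}D(0)&&\text{for }t<t_1,\label{eq:exp}\\
D(t)&\le\big(1+2\kappa(t-t_1)\big)^{-2/\alpha}&&\text{for }t\ge t_1,\label{eq:pol}
\end{align}
and in particular $D(t)\le(1+\kappa t)^{-2/\alpha}$ for $t\ge2t_1$. Moreover,
for all $t\ge0$,
\begin{equation}\label{eq:all}
D(t)\le\big(D(0)^{-\alpha/2}+2\kappa M^{-\alpha/2}\,t\big)^{-2/\alpha},
\qquad M=\max(1,\theta D(0)),
\end{equation}
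and $M$ may be replaced by $1$ if \eqref{eq:C} holds for every $\eps>0$.

If $\alpha=0$, then $W_2(u_t,v_t)\le e^{-At}\,W_2(u_0,v_0)$ for all $t\ge0$.
\end{thm}

Taking $u_0=v_0$ shows that solutions are unique. Taking $v$ stationary gives
the speed of convergence to equilibrium.

\begin{proof}
Let $t$ be such that the double integral in \eqref{eq:energy} is finite for $u$
and $v$. Let $(X,Y)$ be a coupling of $u_t$ and $v_t$, let $(X',Y')$ be an
independent copy, and put $S=X-Y$, $S'=X'-Y'$. Since $\nabla W$ is odd,
exchanging the two copies shows that the contribution of $W$ to the left side
of \eqref{eq:static} is
\begin{align*}
I&=\E\big[S\cdot(\nabla W(X-X')-\nabla W(Y-Y'))\big]\\
&=\tfrac12\,\E\big[(S-S')\cdot(\nabla W(X-X')-\nabla W(Y-Y'))\big].
\end{align*}
Under (H), $\E S=0$ by Lemma \ref{lem:mom}. Hence
$\E|S-S'|^2=2\E|S|^2\ge2D(t)$, and $I\ge A\eps^\alpha(D(t)-\eps^2/2)$.
Under (H'), $I\ge0$ and $V$ contributes at least $A\eps^\alpha(D(t)-\eps^2)$.
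In both cases Proposition \ref{prop:step} yields
\[
D(t)\le D(s)-2A\eps^\alpha\int_s^t(D(r)-\eps^2)\,dr,\qquad 0\le s\le t,
\]
for each $\eps$ allowed in \eqref{eq:C}. Letting $\eps\to0$ shows that $D$ is
non-increasing. So $D$ is differentiable almost everywhere, and at each point
of differentiability
\begin{equation}\label{eq:ode}
D'\le-2A\eps^\alpha(D-\eps^2)\qquad\text{for all allowed }\eps.
\end{equation}
To prove the bounds at time $t$ we may assume $D(t)>0$. On $[0,t]$ the
functions $-\log D$ and $D^{-\alpha/2}$ are non-decreasing, so their increments
are at least the integrals of their derivatives.

If $\alpha=0$, letting $\eps\to0$ in \eqref{eq:ode} gives $(-\log D)'\ge2A$,
which is the last claim.

Let $\alpha>0$. Where $D\ge1$, the choice $\eps=1/2$ gives $(-\log D)'\ge2a$.
Thus $D(t)\le\max(1,e^{-2at}D(0))$ for all $t$. This proves \eqref{eq:exp} and
$D(t_1)\le1$.

Finally, let $s\le t$ and $M\ge\max(1,\theta D(s))$. On $[s,t]$ we may choose
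$\eps^2=\theta D/M\le1$. Since $1-\theta/M\ge1-\theta=2\theta/\alpha$,
inequality \eqref{eq:ode} gives $(D^{-\alpha/2})'\ge2\kappa M^{-\alpha/2}$, and so
\[
D(t)^{-\alpha/2}\ge D(s)^{-\alpha/2}+2\kappa M^{-\alpha/2}(t-s).
\]
For $s=t_1$ and $M=1$ we obtain \eqref{eq:pol}, and for $s=0$ we obtain
\eqref{eq:all}. If every $\eps>0$ is allowed, the choice $M=1$ is always possible.
\end{proof}

\noindent\textbf{Remarks.}\quad
Theorem 4.1 of \cite{CGM} states \eqref{eq:exp} and \eqref{eq:pol} with $a$ and
$\kappa$ in place of $2a$ and $2\kappa$, for some unspecified
$t_1\le a^{-1}\log D(0)$. The logarithm there has to be read as $\log_+$. It
also states $D(t)\le(1+\kappa t/(1+\eta))^{-2/\alpha}$ for
$t>(1+\eta)a^{-1}\log D(0)$ and $\eta>0$, and the bound for $\alpha=0$ up to a
multiplicative constant. All of these follow from Theorem \ref{thm:main}. The
equality of the means in (H) is the centering convention of \cite{CGM}. It is
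necessary, since for $V=0$ every translate of a solution is a solution.

The one remaining assertion of \cite[Theorem 4.1]{CGM} is
\begin{equation}\label{eq:printed}
D(t)\le\big(D(0)^{-\alpha/2}+\kappa t\big)^{-2/\alpha}\qquad\text{for all }t\ge0.
\end{equation}
It follows from \eqref{eq:all} when $D(0)\le1+2/\alpha$. It also follows, for
all initial data, when \eqref{eq:C} holds for every $\eps>0$. This covers
$W(x)=|x|^{2+\alpha}$, for which the left side of \eqref{eq:C} is at least
$A|x-y|^{2+\alpha}$ for a suitable $A$.

In general, however, \eqref{eq:printed} is false. The potentials $V=0$ and
$W(x)=A|x|^2/2$ satisfy the hypotheses of \cite{CGM} for every $\alpha>0$. They
have the solutions
\[
u_t=\mathcal N(0,\sigma_t^2I_d),\quad
\sigma_t^2=A^{-1}+(\sigma_0^2-A^{-1})e^{-2At},
\qquad v_t=\mathcal N(0,A^{-1}I_d).
\]
For fixed $t>0$, $D(t)=d\,(\sigma_t-A^{-1/2})^2$ tends to infinity with
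$\sigma_0$, while \eqref{eq:printed} would bound it by $(\kappa t)^{-2/\alpha}$.
The factor $M^{-\alpha/2}$ in \eqref{eq:all} corresponds to a rescaling of $A$
which is made in the proof in \cite{CGM} but omitted from the statement.

The other results of \cite{CGM} (existence of solutions, propagation of chaos
and the deviation inequality) are separate statements. They are neither used
nor reproved here.

\medskip
\noindent\textbf{About the literature.}\quad
Giving both solutions the same noise is the classical synchronous coupling.
The symmetrization of $I$ and the choices of $\eps$ are those of \cite{CGM};
see also \cite{Mal,CMV2}. Mollifying a measure solution is a standard device,
used for instance in proofs of the superposition principle \cite{Fig,Tre}. For
continuity equations, \cite[Section 8.4]{AGS} differentiates $W_2^2$ by
comparing a curve with one explicit step, the error being measured in $W_2$.

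The closest works on weak solutions are those of Natile, Peletier and Savar\'e
\cite{NPS}, for a linear equation with one monotone drift, and of Manita
\cite{Man}, for two drifts and a bounded cost. Both use Kantorovich duality,
smooth approximations of the drift and a comparison principle for the backward
equation. What we believe to be new is the use of a one-step error in total
variation (Lemma \ref{lem:euler}) against a truncated cost (Proposition
\ref{prop:step}). It requires no regularity of the drifts and no auxiliary
equation.

\end{document}
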